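\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\CK}{\mathbb{C}_K}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\khat}{\hat{k}}
\newcommand{\Jul}{{\mathcal J}}
\newcommand{\PCK}{\mathbb{P}^1(\CK)}
\newcommand{\PBer}{\mathbb{P}^1_{\mathrm{Ber}}}
\newcommand{\Dbar}{\overline{D}}
\newcommand{\word}{\mathbf{w}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\charact}{char}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmblank}{Theorem}
\newtheorem{cor}{Corollary}

\title[Infinitely many wandering domains]
{Infinitely Many Wandering Domains in Non-Archimedean Analytic Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benedetto found a family of polynomials of degree $p+1$, in residue
characteristic $p>0$, in which a dense set of maps have a wandering domain.
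We prove a stronger statement for every non-isotrivial analytic family of
rational functions. Any member with an inseparable periodic point and a
repelling cycle that is not postcritical is a limit of members with
infinitely many grand orbits of wandering domains. Over $\Cp$, the boundary
points of these domains can also be made to fill infinitely many grand orbits.
\end{abstract}

\maketitle

By Sullivan's theorem \cite{Sul}, each Fatou component of a complex rational
function is eventually periodic. This fails over non-archimedean fields. The
purpose of this paper is to show that the failure does not depend on the
formulas defining a particular family, and that a single parameter suffices
to produce infinitely many unrelated wandering domains. Our notation is as
follows.
\begin{tabbing}
\hspace{0.9in} \= \kill
$\CK$ \> an algebraically closed field, complete for a nontrivial \\
 \> non-archimedean absolute value $|\cdot|$ \\
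$\khat$ \> its residue field, of characteristic $p>0$ \\
$\PBer$ \> the Berkovich projective line over $\CK$ \\
$\Jul$ \> the Julia set in $\PBer$ of the map under discussion
\end{tabbing}

Our starting point is the theorem of Benedetto \cite{Ben06}, extending
\cite{Ben02}, that
$$\phi_a(z)=(1-a)z^{p+1}+az^p$$
has a wandering Fatou component for a dense set of parameters $a$ in
$\{|a|>1\}$.

An \emph{analytic family} of degree $d$ is a family of rational functions
$f_\lambda$, all of degree $d$, whose coefficients are convergent power series
on a closed polydisk $\Lambda$. It is \emph{isotrivial} if all its members are
conjugate. A type~II point $\zeta\in\PBer$ with $f^n(\zeta)=\zeta$ is an
\emph{inseparable periodic point} if, in a coordinate making $\zeta$ the Gauss
point, the reduction of $f^n$ has derivative zero. For example, $\phi_a$ fixes
the disk $|z|\leq|a|^{-1/(p-1)}$ with reduction $z^p$.

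Fatou components are the connected components of $\PBer\setminus\Jul$. By a
\emph{wandering disk} we mean a Fatou component which is an open disk and
whose boundary point has infinite forward orbit. This excludes the wandering
domains of \cite{Ben05}, which are residue classes at a periodic point. Two
points, or two components, are in the same \emph{grand orbit} if their forward
orbits meet.

\begin{thmblank}
Let $\{f_\lambda\}_{\lambda\in\Lambda}$ be a non-isotrivial analytic family of
degree $d\geq2$ over $\CK$, let $\lambda_0\in\Lambda$, and let $\eps>0$.
Suppose that $f_{\lambda_0}$ has an inseparable periodic point, and also a
repelling periodic point in $\PCK$ which is not in the forward orbit of a
critical point.
\begin{itemize}
\item[\rm a.] There is some $\lambda$ within $\eps$ of $\lambda_0$ such that
$f_\lambda$ has infinitely many grand orbits of wandering disks.
\item[\rm b.] Suppose that $\khat$ is algebraic over $\mathbb{F}_p$ and
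$|\CK^\times|\cong\mathbb{Q}$, as is the case for $\Cp$. Then there is some
$\lambda$ within $\eps$ of $\lambda_0$ such that the boundary points of the
wandering disks of $f_\lambda$ fall into infinitely many grand orbits.
\end{itemize}
\end{thmblank}

If $\charact\CK=0$, the clause about critical points may be deleted, by
Lemma~\ref{lem:bez}.

In \cite{Ben06}, the bounded Fatou components of a polynomial are taken to be
the maximal closed disks in its filled Julia set. All the wandering disks with
a given boundary point then count as one component. Part~b gives infinitely
many grand orbits in this stricter count too.

\begin{cor}\label{cor:phi}
Let $\CK=\Cp$, or let $\CK$ be any field as above of characteristic $p$. For a
dense set of parameters $a$ in $\{|a|>1\}$, the polynomial $\phi_a$ has
infinitely many grand orbits of wandering components in the sense of
\cite{Ben06}.
\end{cor}

Since $\Cp$ is separable, no map over $\Cp$ has more than countably many. The
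Theorem also allows the degree to be lowered.

\begin{cor}\label{cor:degp}
If $\charact\CK=0$, there are rational functions of degree $p$ over $\CK$ with
infinitely many grand orbits of wandering disks.
\end{cor}

Several authors have built on Benedetto's construction. Fern\'andez \cite{Fer}
extended it to small perturbations of $\phi_a$ over $\Cp$, obtaining somewhere
dense sets of maps with wandering domains in degrees at least $p+1$.
Nopal-Coello \cite{Nop} found quadratic examples when $p=2$. Rivera-Letelier
\cite{Riv25} computed the exact diameters of certain wandering disks of
$\phi_a$ for $1<|a|\leq|p|^{1-p}$, and showed that the boundary point can have
type~II or type~III. A type~II boundary point is shared by infinitely many
components, so for that family part~a is close to his Theorem~B. All of these
works rest on explicit estimates for particular maps. We know of no earlier
example with the property in part~b. Trucco \cite{Tru} has found wandering
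domains of a different nature, without wild ramification.

We borrow two ideas from these papers. From Benedetto comes the plan of
alternating long contractions with long expansions while shrinking a disk of
parameters. From Rivera-Letelier comes the use of repeated wild steps to
identify the exact radius of a component. Two further ingredients are needed.
The first is a rigidity statement (Section~\ref{sect:vel}), which replaces the
explicit estimates: if the preimages of the repelling point move with bounded
velocity, then the deformation is trivial to first order. The second
(Section~\ref{sect:partb}) deals with the fact that one parameter can steer
only one orbit. We steer that orbit so that the displacements of nearby points
from it obey, up to a harmless error, a single map with a horseshoe. Periodic
points of the horseshoe then yield further wandering disks.

None of the three main hypotheses can be omitted, as examples over $\Cp$ show.
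If $a$ is algebraic over $\mathbb{Q}_p$ and $1<|a|\leq|p|^{1-p}$, then
$\phi_a$ has no Julia critical point, so the constant family $\phi_a$ has no
wandering domain \cite{Ben00}. The maps $z^p+\lambda$ with $|\lambda|\leq1$
lack only the repelling point, the maps $z^2+\lambda$ with $|\lambda|$ large
lack only the inseparable point, and none of them has a wandering disk. On the
other hand, we do not know whether part~b holds for every $\CK$, or whether
the clause about critical points is needed in characteristic $p$.

\section{Disks, almost additive maps, and dynamics}

We write $D_r(x)$ and $\Dbar_r(x)$ for open and closed disks in $\CK$, and
$\rad(E)$ for the radius of a disk $E$. For an analytic function $g$, put
$$\Delta_xg(u)=g(x+u)-g(x)=\sum_{j\geq1}g^{[j]}(x)u^j,$$
so that the $g^{[j]}$ are the Hasse derivatives of $g$. We call $g$
\emph{univalent} on a disk if it has degree one there.

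The following facts can be found in \cite{Ben19}. A non-constant analytic
function $g$ on a closed disk $E$ maps each $\Dbar_s(x)\subseteq E$ onto a
closed disk of radius $\max_{j\geq1}|g^{[j]}(x)|s^j$. In particular, we have
Cauchy's estimate $|g'|\leq\rad(g(E))/\rad(E)$. The preimage of a closed disk
in $g(E)$ is a finite union of closed disks, each mapping onto it. If
$\sup_E|h-g|<\rad(g(E))$, then $h(E)=g(E)$. It follows that $g$ has a fixed
point whenever $g(E)\supsetneq E$.

Given $0<\tau<1$, write $\alpha\approx\beta$ if
$|\alpha-\beta|\leq\tau|\beta|$. This is an equivalence relation compatible
with products. We say that an analytic function $g$ on a closed disk $E$, with
$g'\not\equiv0$, is \emph{$\tau$-additive} if
$$|\Delta_{x'}g(u)-\Delta_xg(u)|\leq\tau\cdot\rad\big(g(\Dbar_{|u|}(x))\big)$$
whenever $x,x'\in E$ and $0<|u|\leq\rad(E)$. In that case
$$\psi_g(s)=\rad\big(g(\Dbar_s(x))\big)$$
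is independent of $x$. Following \cite{Tem}, we call $\psi_g$ the
\emph{profile} of $g$. Letting $u\to0$ shows that $g'(x')\approx g'(x)$, so
$|g'|$ is a nonzero constant. The left side of the defining inequality is
symmetric in $u$ and $x'-x$, and therefore
\begin{equation}\label{eq:add}
|\Delta_{x'}g(u')-\Delta_xg(u)|\leq
\max\Big\{\psi_g(|u'-u|),\ \tau\psi_g\big(\min\{|u|,|x'-x|\}\big)\Big\}.
\end{equation}

\begin{lemma}\label{lem:add}\
\begin{itemize}
\item[\rm a.] A composition of $\tau$-additive maps is $\tau$-additive.
\item[\rm b.] Let $g$ be $\tau$-additive on $E$, and let $h$ be analytic with
$|h-g|\leq\tau|g'|\rad(E)$ on $E$. Then
$|\Delta_xh(u)-\Delta_xg(u)|\leq\tau|g'||u|$. Moreover, $h$ is
$\tau$-additive, $\psi_h=\psi_g$, $h'\approx g'$, and $h(E)=g(E)$.
\item[\rm c.] Let $g$ be analytic of degree at most $n$ on an open disk $W$ of
radius $r$, with $g'\not\equiv0$. Suppose that each of
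$g^{[1]},\dots,g^{[n]}$ either vanishes identically or has no zero in $W$.
Then $g$ is $\tau$-additive on every closed disk in $W$ of radius at most
$\tau r$.
\item[\rm d.] If $g$ is univalent on $D_r(x)$ and $|u|\leq\tau r$, then
$\Delta_xg(u)\approx g'(x)u$.
\end{itemize}
\end{lemma}

{\bf Proof of Lemma~\ref{lem:add}.}
For a composition $h\circ g$, apply \eqref{eq:add} to $h$, with base points
$g(x),g(x')$ and displacements $\Delta_xg(u),\Delta_{x'}g(u)$. With
$s=\psi_g(|u|)$, the resulting bound is at most
$\max\{\psi_h(\tau s),\tau\psi_h(s)\}=\tau\psi_h(s)$. This proves~a.

In~b, the function $h-g$ is Lipschitz with constant $\tau|g'|$. The rest
follows because $|g'|s\leq\psi_g(s)$.

In~c, each $|g^{[j]}|$ with $j\leq n$ is constant on $W$. Let
$|u|,|x'-x|\leq\tau r$, and put $s=\max_{j\leq n}|g^{[j]}||u|^j$. For
$j\leq n$ we have $g^{[j]}(x')\approx g^{[j]}(x)$. For $j>n$, the bound on the
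degree gives $|g^{[j]}|r^j\leq\max_{i\leq n}|g^{[i]}|r^i$ throughout $W$, and
hence $|g^{[j]}u^j|\leq\tau s$. Thus every term of
$\sum_j\big(g^{[j]}(x')-g^{[j]}(x)\big)u^j$ has absolute value at most
$\tau s$. The same estimate of the terms with $j>n=1$ proves~d.
\qed

\medskip
We shall use the following standard properties of a rational function $f$ of
degree at least two; see \cite{BR} and \cite[Chapters 7--9]{Ben19}. The set
$\Jul$ is compact and contains the repelling periodic points, including
inseparable ones. It is the closure of the backward orbit of any of its
points, and it has no isolated point unless it is a singleton. Each Fatou
component is mapped onto a Fatou component by a finite map. By
Rivera-Letelier's classification \cite{Riv03}, a component mapped to itself
with degree at least two is the immediate basin of an attracting fixed point
in $\PCK$. Finally, $f$ is analytically linearizable near a repelling fixed
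point in $\PCK$.

The next lemma goes back to B\'ezivin \cite{Bez}.

\begin{lemma}\label{lem:bez}
If $\charact\CK=0$ and $f$ has a repelling cycle in $\PCK$, then it has one
which meets no critical orbit.
\end{lemma}

{\bf Proof of Lemma~\ref{lem:bez}.}
It suffices to find infinitely many repelling cycles. After iterating, take a
local coordinate in which $f(z)=\mu z$ for $|z|\leq1$, with $|\mu|>1$. Some
$\eta$ with $0<|\eta|\leq1$ satisfies $f^k(\eta)=0$, say with multiplicity
$e$. For large $n$, the map $f^{k+n}=\mu^nf^k$ sends a small disk about $\eta$
onto $\Dbar_1(0)$, so it has a fixed point $z_n\neq\eta$, with $z_n\to\eta$.
The multiplier has absolute value $|e|\,|z_n|/|z_n-\eta|$, which tends to
infinity.
\qed

\section{The family and its return maps}

\subsection{Normalization}
We first reduce to the following situation, in which $\Lambda$ is a closed
disk about $\lambda_0=0$ in $\CK$. We write $f=f_0$ and
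$\dot f=\partial_\lambda f_\lambda|_{\lambda=0}$.
\begin{itemize}
\item[(N1)] The map $f$ has an inseparable fixed point $\zeta$. There is a
point $q\in\PCK$ which is a repelling fixed point of every $f_\lambda$, and the
set $P=\bigcup_nf^{-n}(q)$ contains no critical point of $f$.
\end{itemize}
By (N1), each $y\in P$ has a unique local analytic continuation $y(\lambda)$
as an iterated preimage of $q$. Its \emph{velocity} $v(y)=y'(0)$ is a tangent
vector at $y$, and
\begin{equation}\label{eq:vel}
v(f(y))=Df(y)\,v(y)+\dot f(y).
\end{equation}
\begin{itemize}
\item[(N2)] We have $\dot f\not\equiv0$, and $v$ vanishes at three points of
$P$.
\end{itemize}

Conjugacy classes of maps of degree $d$ are the points of an affine variety
\cite{Sil}. By the identity principle, we may therefore restrict to a
one-dimensional disk through $\lambda_0=0$ on every subdisk of which the
family is non-isotrivial. Choose $n$ so that $g=f_0^n$ fixes the two given
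periodic points $\zeta$ and $q$. Shrink $\Lambda$, and conjugate by an analytic
family of M\"obius maps, so that the continuations of $q$ and of two of its
other iterated preimages under $g$ are constant.

The family $f_\lambda^n$ is not constant. Otherwise each $f_\lambda$ would
commute with $g$, and so would preserve the finite sets
$g^{-k}(\mathrm{Fix}(g))$. Then $f_\lambda(z)$ would be independent of
$\lambda$ for infinitely many $z$, and $f_\lambda$ would be constant. We
replace $f_\lambda$ by $f_\lambda^n$. This is harmless, since a grand orbit of
$f_\lambda$ splits into at most $n$ grand orbits of $f_\lambda^n$.

Scale one coefficient of $f_\lambda$ to be $1$. If all the coefficients have
zero derivative, then $\charact\CK=p$ and they are power series in
$\lambda^p$, which we take as a new parameter. After finitely many such steps,
$\partial_\lambda f_\lambda\not\equiv0$ for all but finitely many $\lambda$.
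For each $k$, the discriminant of the equation $f_\lambda^k(z)=q$ is nonzero at
$\lambda=0$, so it has finitely many zeros. The reduction at $\zeta$ is the
same for all small $\lambda$. As disks are uncountable, we can now achieve
(N1) and (N2) by moving the base point an arbitrarily small distance.

We assume (N1) and (N2) until Section~\ref{sect:cors}. We take $\Lambda$ to
have radius at most $\eps$, and we shall shrink it finitely many more times.

\subsection{Returns}
Let $\mu_\lambda$ be the multiplier at $q$, let $\mu=\mu_0$, and let
$B=\Dbar_1(0)$. The Koenigs limit defining the linearization converges
uniformly for small $\lambda$. So there are univalent maps $\ell_\lambda$ on
$\Dbar_{|\mu|}(0)$, analytic in $\lambda$, with
$$\ell_\lambda(0)=q\qquad\text{and}\qquad
f_\lambda(\ell_\lambda(z))=\ell_\lambda(\mu_\lambda z)\quad\text{for }z\in B.$$
By rescaling $z$, we may make the image of $\ell=\ell_0$ as small as we
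please. Any disk containing an iterated preimage of $q$ covers
$\ell_\lambda(\Dbar_{|\mu|}(0))$ under all large iterates. Hence:
\begin{equation}\label{eq:noP}
\parbox{0.82\textwidth}{A disk which is mapped into $\ell_\lambda(B)$ by
infinitely many iterates of $f_\lambda$ contains no iterated preimage of $q$.}
\end{equation}

A \emph{return} $g$ consists of a closed disk $E_g\subsetneq B$ and maps
$g_\lambda=\ell_\lambda^{-1}\circ f_\lambda^n\circ\ell_\lambda$ on $E_g$, for
some $n\geq1$, such that
\begin{itemize}
\item[(i)] $g_0$ is $\tau$-additive and maps $E_g$ onto $B$, and
\item[(ii)] $|g_\lambda-g_0|\leq\tau|g_0'|\rad(E_g)$ on $E_g$ for all
$\lambda\in\Lambda$.
\end{itemize}
Given (i), we can arrange (ii) by shrinking $\Lambda$. By
Lemma~\ref{lem:add}.b, all the $g_\lambda$ then map $E_g$ onto $B$ with the
same profile. All the values $g_\lambda'(z)$ are $\approx$ to one constant,
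which we call the \emph{multiplier} of $g$. We shall need only finitely many
returns, so one value of $\tau<1$ serves for all of them.

The simplest return is $R_\lambda(z)=\mu_\lambda z$, on $\Dbar_{1/|\mu|}(0)$.
The inseparable point provides another.

\begin{lemma}\label{lem:C}
After rescaling $\ell_\lambda$, there is a return $C$ with
$E_C\subseteq D_1(0)$ whose multiplier $\kappa$ satisfies $0<|\kappa|<1$.
\end{lemma}

{\bf Proof of Lemma~\ref{lem:C}.}
We recall how a rational function $h$ fixing the Gauss point acts near that
point. Finitely many residue classes are \emph{bad}, meaning that they are
mapped onto $\PCK$. Every other class is mapped onto a class. If the reduction
of $h$ sends the class of $c$ to that of $c'$ with multiplicity $e$, then for
$r$ close to $1$, the annulus $r<|z-c|<1$ is mapped onto $r^e<|z-c'|<1$, with
$|h(z)-c'|=|z-c|^e$. Maximal open disks in the first annulus are mapped onto
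maximal open disks in the second.

Let $\zeta$ be the Gauss point. We claim that there are an iterate $g$ of $f$
and pairwise disjoint open disks $W_0,W_1,\dots$, each meeting $P$, with
$g(W_{n+1})=W_n$. They will be either residue classes, or maximal disks of one
annulus as above, with radii tending to $1$.

Suppose first that some bad class has infinite backward orbit under the
reduction $\bar f$. By K\"onig's lemma, it has an infinite chain of distinct
successive preimages. Let $W_0$ be the last bad class in the chain, and let
$W_1,W_2,\dots$ be the later classes. Since $W_0$ contains a preimage of $q$,
the claim holds with $g=f$.

Otherwise, the union $S$ of the backward orbits of the bad classes is finite.
Since $\bar f^{-1}(S)\subseteq S$, the map $\bar f$ permutes $S$. On a class
outside $S$, no iterate of $f$ increases spherical distances, so such a class
does not meet $P$. But $\zeta$ lies in the closure of $P$. Hence some class in
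$S$, say $D_1(c)$, contains points $y\in P$ with $|y-c|$ arbitrarily close to
$1$. Let $g$ be an iterate whose reduction fixes this class. Its multiplicity
$e$ there is at least two, by inseparability. We can therefore choose
$y_n\in P$ with $g(y_{n+1})=y_n$ and $|y_{n+1}-c|^e=|y_n-c|$, and take
$W_n=D_{|y_n-c|}(y_n)$. The claim is proved.

The disks $W_n$ converge to $\zeta$. After changing coordinates and discarding
finitely many of them, we may assume that $q$ and all the $W_n$ lie in
$\Dbar_1(0)$. By inseparability, $|g'|<1$ at $\zeta$. Discarding finitely many
more disks, we may assume that $|g'|\leq\kappa_0<1$ on every $W_n$, and that no
$W_n$ contains a zero of one of the nonzero functions $g^{[j]}$ with
$j\leq\deg g$.

Choose $y\in P\cap W_0$, with $f^k(y)=q$. By (N1), $f^k$ is univalent near
$y$. Rescale $\ell_\lambda$ so that $\ell^{-1}\circ f^k$ maps a small disk
about $y$ in $W_0$ univalently onto $D_{|\mu|}(0)$.

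Since $q\in\Jul$, the Berkovich disk $\ell(D_1(0))$ contains a point $\zeta'$
with $f^l(\zeta')=\zeta$ for some $l$. Apply the first paragraph to $f^l$, with
a source coordinate making $\zeta'$ the Gauss point. For large $n$ we obtain
open disks $W_n'\subseteq\ell(D_1(0))$, with radii bounded below, such that
$f^l(W_n')=W_n$. By Cauchy's estimate, $|(f^l)'|$ is bounded on $W_n'$
independently of $n$. The $W_n'$ are disjoint, so for large $n$ they avoid the
zeros of the nonzero Hasse derivatives of $f^l$ of order at most $\deg f^l$.

Pulling $B$ back through $W_0,\dots,W_n,W_n'$, we find a closed disk
$E_C\subseteq D_1(0)$ mapped onto $B$ by
$$C_0=(\ell^{-1}\circ f^k)\circ g^n\circ f^l\circ\ell.$$
Here $|C_0'|=O(\kappa_0^n)$, and we fix $n$ so large that $|C_0'|<1$. By
parts~c and~a of Lemma~\ref{lem:add}, $C_0$ is $\tau$-additive for some
$\tau<1$.
\qed

\medskip
Let $\psi$ be the profile of $C$. It is a maximum of monomials, and
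$\psi(\rad(E_C))=1$. Thus there are radii
$$0<\rho<r_*<\rad(E_C)$$
such that $\psi(s)=|\kappa|s$ for $s\leq\rho$, the ratio $\psi(s)/s$ is
strictly increasing for $s\geq\rho$, and $\psi(r_*)=r_*$. Each $C_\lambda$ is
univalent on open disks of radius $\rho$, and has degree at least two on
$E_C$. As $n\to\infty$, the radii $\psi^{-n}(1)$ decrease to $r_*$, while
$\psi^n(s)\to0$ for $s<r_*$.

\section{Velocities of the preimages}\label{sect:vel}

Let $P_B=B\cap\ell^{-1}(P)$. If $\eta\in P_B$ and $y=\ell(\eta)$, put
$\eta(\lambda)=\ell_\lambda^{-1}(y(\lambda))$ and $w(\eta)=\eta'(0)$. Thus $w$
is the velocity read in the linearizing coordinate. The goal of this section
is to show that $w$ is unbounded.

\begin{lemma}\label{lem:local}
If $w$ is bounded on $P_B$, then there is a constant $h_0$ such that
$w(\eta)=h_0\eta$ for all $\eta\in P_B$ near $0$.
\end{lemma}

{\bf Proof of Lemma~\ref{lem:local}.}
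Write $C=C_0$ and $\dot C=\partial_\lambda C_\lambda|_{\lambda=0}$, and let
$L$ bound both $|w|$ and $|\dot C|$.

\emph{Step 1.} Let $z_*\in E_C$ be a fixed point of $C$. The disk
$D_*=\Dbar_{r_*}(z_*)$ is invariant, so it misses $P_B$ by \eqref{eq:noP}. The
disk of radius $\psi^{-n}(1)$ about $z_*$ is mapped onto $B$ by $C^n$, so it
meets $P_B$. Hence there are points $\eta_n\in P_B$ with
$|\eta_n-z_*|\to r_*$ strictly from above. A nonzero analytic function $a$ on
$B$ has finitely many zeros, so $|a(\eta_n)|\to\sup_{D_*}|a|$.

Fix $s\in|\CK^\times|$ with $\max\{r_*,|z_*|\}<s<1$, and let
$\theta=\log s/\log r_*$. The logarithm of the supremum of $|a|$ on
$\Dbar_r(z_*)$ is convex in $\log r$. Therefore
\begin{equation}\label{eq:three}
\sup_{|z|\leq s}|a(z)|\leq
\Big(\sup_{P_B}|a|\Big)^{\theta}\Big(\sup_B|a|\Big)^{1-\theta}.
\end{equation}

Call a multivalued function on $B$ \emph{algebroid} if its values at $z$ are
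the roots of a polynomial $t^N+a_1(z)t^{N-1}+\dots+a_N(z)$, with each $a_i$
analytic on $B$. Sums of algebroid functions, formed in all possible ways, are
algebroid. The largest absolute value of a root is $\max_i|a_i(z)|^{1/i}$.
Hence \eqref{eq:three} also holds for algebroid functions, with the suprema
taken over all values.

\emph{Step 2.} The domain of $C^n$ is a finite union of closed disks, each
mapped onto $B$. On it, define $V_n=\partial_\lambda C_\lambda^n|_{\lambda=0}$.
The chain rule gives $|V_n|\leq L$ and $|V_{n+1}-V_n\circ C|\leq L|\kappa|^n$.
It also gives
$$|w(C^n(x))-V_n(x)|=|(C^n)'(x)\,w(x)|\leq L|\kappa|^n
\qquad\text{if }C^n(x)\in P_B.$$
Since $C^n$ is a finite map, the function
$\mathcal V_n(z)=\{V_n(x):C^n(x)=z\}$ is algebroid.

The continuation of $\eta/\mu$ is $\eta(\lambda)/\mu_\lambda$. Consequently
$w(\eta)=\mu\,w(\eta/\mu)+c\eta$ on $P_B$, where $c$ is the logarithmic
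derivative of $\mu_\lambda$ at $0$. The algebroid functions
$$\mathcal V_n(z)-\mu\,\mathcal V_n(z/\mu)-cz$$
are therefore uniformly bounded on $B$, and are $O(|\kappa|^n)$ on $P_B$. By
\eqref{eq:three}, they tend to $0$ uniformly on $\Dbar_s(0)$. In particular,
so does the diameter of $\mathcal V_n(z)$. Each element of
$\mathcal V_{n+1}(z)$ is within $L|\kappa|^n$ of $\mathcal V_n(z)$. So there
are a bounded single-valued function $V$ on $\Dbar_s(0)$ and numbers
$\eps_n\to0$ such that all of $\mathcal V_n(z)$ lies within $\eps_n$ of
$V(z)$. Moreover,
$$V=w\ \text{ on }P_B\cap\Dbar_s(0),\qquad\text{and}\qquad
V(z)=\mu V(z/\mu)+cz.$$

\emph{Step 3.} We have $V(0)=0$, so it remains to show that $h(z)=V(z)/z$ is
constant. It satisfies $h(z)=h(z/\mu)+c$. It is bounded for
$s/|\mu|<|z|\leq s$, and $|nc|\leq|c|$ for all integers $n$, so it is bounded
on the whole punctured disk. The same relation shows that the diameter
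$\delta$ of $h(\{0<|z|\leq r\})$ does not depend on $r\leq s$.

Suppose that $\delta>0$. Fix $z_0$ with $0<|z_0|<s$, and put
$$\chi(r)=\sup_{|z|\leq r}|V(z)-h(z_0)z|,
\qquad\text{so that}\qquad 0<\chi(r)\leq\delta r.$$
Let $a_i$ be the coefficients of the polynomial defining
$\mathcal V_n(z)-h(z_0)z$. Whenever $\chi(r)>\eps_n$, we have
\begin{equation}\label{eq:chi}
\chi(r)=\max_i\ \sup_{|z|\leq r}|a_i(z)|^{1/i}.
\end{equation}
Thus $\log(\chi(r)/r)$ is convex in $\log r$. Being bounded above, it is
nondecreasing. It follows that $|h(z)-h(z_0)|\leq\chi(r)/r$ for $0<|z|\leq r$.
Hence $\chi(r)=\delta r$ for all $r\leq s$.

Take $n$ with $\eps_n<\delta|z_0|$, and let $i$ attain the maximum in
\eqref{eq:chi} at $r=|z_0|$. Then $\sup_{|z|\leq r}|a_i|\leq(\delta r)^i$ for
$r$ on both sides of $|z_0|$, with equality at $r=|z_0|$. So the term of
degree $i$ is the unique dominant term of $a_i$ at that radius, and
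$|a_i(z_0)|=(\delta|z_0|)^i$. Some element of $\mathcal V_n(z_0)$ is therefore
at distance at least $\delta|z_0|>\eps_n$ from $h(z_0)z_0=V(z_0)$. This is a
contradiction.
\qed

\medskip
The next lemma is an infinitesimal local-to-global principle, in the spirit of
the complex result of Buff and Epstein \cite{BE}.

\begin{lemma}\label{lem:global}
If $v$ agrees near $q$ with an analytic vector field, then $v$ is the
restriction to $P$ of a regular vector field on $\mathbb{P}^1$.
\end{lemma}

{\bf Proof of Lemma~\ref{lem:global}.}
We work in $\PBer$. For an iterate $g=f^n$, write
$\dot g=\partial_\lambda f_\lambda^n|_{\lambda=0}$. It is a section of
$g^*T\mathbb{P}^1$.

We shall use the following descent principle. Let $W$ be open and connected,
let $W'$ be a union of components of $g^{-1}(W)$, and let $\sigma$ be an
analytic section of $g^*T\mathbb{P}^1$ on $W'$. Suppose that $\sigma$ is
constant on the fibers over a set of classical points having an accumulation
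point in $W$. Then $\sigma=\Theta\circ g$ for an analytic vector field
$\Theta$ on $W$. Indeed, $f$ is separable because it has a repelling point, so
$W'\to W$ is finite, flat, and generically \'etale. Hence $W'\times_WW'$ is a
reduced curve, each irreducible component of which is finite and surjective
over $W$. The two pullbacks of $\sigma$ agree on each component by the
identity principle, and faithfully flat descent applies.

Let $\Theta_0$ be the given vector field, on a neighborhood $U$ of $q$. Every
$\xi\in\Jul$ has a preimage in $U$ under some iterate $g$. So it has a
connected neighborhood $W$ such that some component $W'$ of $g^{-1}(W)$ lies
in $U$. By \eqref{eq:vel}, the section $Dg\,\Theta_0+\dot g$ equals $v(y)$ on
the fiber over each $y\in P\cap W$. As $P$ accumulates at $\xi$, this section
descends. We obtain a germ at $\xi$ agreeing with $v$ on $P$, and such a germ
is unique. Since $\Jul$ is compact, these germs come from one vector field
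$\Theta$ on an open set $N\supseteq\Jul$. For every iterate $g$,
\begin{equation}\label{eq:theta}
\Theta\circ g=Dg\,\Theta+\dot g\qquad\text{near }\Jul.
\end{equation}

Call a Fatou component $F$ \emph{filled} if it carries an analytic vector
field $\Theta_F$ which agrees with $\Theta$ outside a compact subset of $F$.
By compactness, all but finitely many components lie in $N$, and these are
filled. If $F$ is filled, then so is $f(F)$. Indeed, by \eqref{eq:theta}, the
section $Df\,\Theta_F+\dot f$ equals $\Theta\circ f$ outside a compact subset
of $F$, so it descends.

The unfilled components thus form a finite set closed under taking preimages,
and $f$ must permute them. If $F$ is one of them, then $g^{-1}(F)=F$ for some
iterate $g$. Hence $F$ is the basin of an attracting fixed point of $g$, which
we place at $0$. Let $D$ be a small closed disk about $0$. Every compact
subset of $F$ lies in $g^{-n}(D)$ for large $n$, so $\Theta$ is then defined
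on $g^{-n}(F\setminus D)$. As before, descent along $g^n$ gives a vector field
on the connected set $F\setminus D$ which agrees with $\Theta$ near
$\partial F$. Shrinking $D$, we obtain such a field $\Theta_F$ on
$F\setminus\{0\}$. By the identity principle, it satisfies the equation in
\eqref{eq:theta} on $F\setminus g^{-1}(0)$.

Now fix $D$ so small that $|g'|\leq1$ on it. On $D\setminus g^{-1}(0)$ we have
$$|\Theta_F(g(z))|\leq\max\Big\{|\Theta_F(z)|,\ \sup_D|\dot g|\Big\}.$$
Every classical point of $D\setminus\{0\}$ is in the forward orbit of a point
of $D\setminus g(D)$, where $\Theta_F$ is bounded. So $\Theta_F$ is bounded
near $0$, and the singularity is removable. Thus $F$ is filled after all.

Gluing $\Theta$ to the fields $\Theta_F$ on the finitely many components not
contained in $N$, we obtain an analytic vector field on $\PBer$. Such a field
is algebraic.
\qed

\begin{lemma}\label{lem:fast}
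The function $w$ is unbounded on $P_B$.
\end{lemma}

{\bf Proof.}
We have
$v(\ell(\eta))=D\ell(\eta)\,w(\eta)+\partial_\lambda\ell_\lambda(\eta)|_{\lambda=0}$.
If $w$ were bounded, Lemmas~\ref{lem:local} and~\ref{lem:global} would extend
$v$ to a regular vector field on $\mathbb{P}^1$. By (N2), this field has three
zeros, so it vanishes. Then $\dot f=0$ on the infinite set $P$ by
\eqref{eq:vel}, contradicting (N2).
\qed

\section{Prescribing an orbit}

Let $L>0$ bound $|\partial_\lambda C_\lambda(z)|$ on $\Lambda\times E_C$. By
Lemma~\ref{lem:fast}, we can choose $\eta\in P_B$ and shrink $\Lambda$ so that
\begin{equation}\label{eq:fast}
|\eta'(\lambda)|>L\qquad\text{for all }\lambda\in\Lambda.
\end{equation}
By (N1), for large $n$ the map $\ell^{-1}\circ f^n\circ\ell$ sends a small
disk about $\eta$ univalently onto $D_{|\mu|}(0)$. Restricting to the preimage
of $B$, and taking $\tau\geq1/|\mu|$, we obtain a third return $T$. If
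$\sigma$ is its multiplier, then by Lemma~\ref{lem:add},
\begin{equation}\label{eq:T}
|\sigma|>1,\qquad T_\lambda(\eta(\lambda))=0,\qquad
\Delta_zT_\lambda(u)\approx\sigma u\quad\text{for }z,z+u\in E_T.
\end{equation}

A \emph{word} is a finite or infinite sequence $g_1g_2\cdots$ of returns, read
from left to right. A point $x$ \emph{follows} the word at the parameter
$\lambda$ if $x\in E_{g_1}$, if $g_{1,\lambda}(x)\in E_{g_2}$, and so on. A set
follows the word if all of its points do.

\begin{lemma}\label{lem:realize}
Let $\word$ be an infinite word containing blocks $C^jTR^M$ with $\min\{j,M\}$
arbitrarily large. Then some $x\in B$ follows $\word$ at some
$\lambda\in\Lambda$.
\end{lemma}

{\bf Proof.}
Let $\word=g_1g_2\cdots$. We construct nested closed disks $\Lambda_n$ and
analytic surjections $\Phi_n:\Lambda_n\to B$. Let $\Lambda_0=\Lambda$, and let
$\Phi_0$ be affine. Given $\Phi_{n-1}$, choose a disk $\Lambda_n$ which it
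maps onto $E_{g_n}$, and set
$$\Phi_n(\lambda)=g_{n,\lambda}(\Phi_{n-1}(\lambda)).$$
This differs from the surjection $g_{n,0}\circ\Phi_{n-1}$ by at most $\tau$,
so it is surjective. It suffices to show that $\rad(\Lambda_n)\to0$. For then
the $\Lambda_n$ have a common point $\lambda$, and we may take
$x=\Phi_0(\lambda)$.

Suppose that a block $C^jTR^M$ begins after the $n$th letter. Work on the disk
$\Lambda_{n+j+1+M}$, and let $\delta$ be its radius. Cauchy's estimate gives
$|\Phi_n'|\leq1/\delta$, and then the chain rule gives
$$|\Phi_{n+j}'|\leq\max\{L,\ |\kappa|^j/\delta\}.$$
Since $\Phi_{n+j}(\lambda)$ follows $TR^M$, we have
$|\Phi_{n+j}(\lambda)-\eta(\lambda)|\leq|\mu|^{-M}$ by \eqref{eq:T}. Hence
$|\Phi_{n+j}'-\eta'|\leq|\mu|^{-M}/\delta$. Comparing with \eqref{eq:fast}, we
conclude that
$$\delta<L^{-1}\max\{|\kappa|^j,|\mu|^{-M}\},$$
which is arbitrarily small.
\qed

\medskip
Once $\lambda$ is fixed, we identify $B$ with $\ell_\lambda(B)$ and drop the
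subscript $\lambda$ from returns.

\begin{lemma}\label{lem:wander}
Fix $\lambda$, and let $\word$ be an infinite word containing arbitrarily long
blocks $R^M$. Suppose that some disk about $x$ follows $\word$.
\begin{itemize}
\item[\rm a.] There is a largest disk $Y=\Dbar_r(x)$ following $\word$, and
$r$ depends only on $\word$.
\item[\rm b.] Let $Y'$ be a second such disk, possibly equal to $Y$, and let
$\xi,\xi'\in\PBer$ be the boundary points of $Y,Y'$. If
$f_\lambda^m(\xi)=f_\lambda^n(\xi')$, then $m=n$.
\item[\rm c.] Each Berkovich open disk of radius $r$ centered in $Y$ is a
wandering disk with boundary point $\xi$.
\end{itemize}
\end{lemma}

{\bf Proof.}
Let $r_n=\psi_{g_1}^{-1}\circ\dots\circ\psi_{g_n}^{-1}(1)$. Then
$\Dbar_{r_n}(x)$ is the largest disk about $x$ following $g_1\cdots g_n$, and
this word maps it onto $B$. Part~a holds with $r=\lim r_n$.

For~b, suppose that $n=m+c$ with $c>0$. Choose a time $t\geq m$ at which a
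block $R^c$ begins. The disks $f_\lambda^t(Y)$ and $f_\lambda^t(Y')$ have equal
radii, because profiles do not depend on the base point. The radius of
$f_\lambda^{t+c}(Y')$ is $|\mu|^c$ times as large. This contradicts
$f_\lambda^t(\xi)=f_\lambda^{t+c}(\xi')$.

For~c, each $\Dbar_{r_n}(x)$ contains an iterated preimage of $q$, whereas $Y$
contains none, by \eqref{eq:noP}. The closure of the set of these preimages is
$\Jul$. Hence $\xi\in\Jul$, while the open disks in question miss $\Jul$. They
are therefore Fatou components, and $\xi$ has infinite orbit by~b.
\qed

\section{Proof of the Theorem}

In view of Lemmas~\ref{lem:realize} and~\ref{lem:wander}, what remains is to
choose suitable words.

\subsection{Auxiliary words}
Suppose that $|\kappa^i\mu^j|=1$ for some integers $i,j\geq1$. Under the
hypotheses of part~b this is always so, and the residue of $\kappa^i\mu^j$ is
a root of unity. In that case we multiply $i$ and $j$ by its order, and
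increase $\tau$, to arrange that
\begin{equation}\label{eq:res}
\kappa^i\mu^j\approx1.
\end{equation}
Whether or not \eqref{eq:res} holds, fix $m$ with
$|\mu|^{-m}\leq\tau|\kappa|\rho$, and define
$$\nu=\sigma\mu^m\qquad\text{and}\qquad
X_k=C^{ik}\,T\,R^{jk+m}\quad\text{for }k\geq1.$$
We also write $X_k$ for the composite map. If $z$ follows $X_k$ and
$|u|\leq1/|\nu|$, then $z+u$ follows $X_k$, and
\begin{equation}\label{eq:X}
\Delta_zX_k(u)\approx(\kappa^i\mu^j)^k\,\nu u.
\end{equation}
Indeed, the displacement starts below $\tau\rho$. By Lemma~\ref{lem:add}.d,
each letter $C$ multiplies it by a factor $\approx\kappa$. The remaining
letters multiply it by factors $\approx\sigma$ or $\approx\mu$, and the
absolute value that results is at each stage at most $|\nu u|\leq1$. So the
displaced point stays in the required domains.

\subsection{Arbitrary fields}
Let $\Sigma$ be the finite set of radii $s<r_*$ at which $\psi$ passes from
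one monomial to another. If $|u|<r_*$ and $|u|\notin\Sigma$, then the series
$\Delta_zC(u)$ has a unique dominant term, so that
\begin{equation}\label{eq:exact}
|\Delta_zC(u)|=\psi(|u|).
\end{equation}
The set $\Sigma^*=\bigcup_{n\in\mathbb{Z}}\psi^n(\Sigma)\subseteq(0,r_*)$
accumulates only at $0$ and $r_*$.

We claim that there are words $\word_k=C^{j_k}TR^{M_k}$ with
$j_k,M_k\to\infty$, and radii $s_k\in(\rho,r_*)\setminus\Sigma^*$ with
$s_1\in|\CK^\times|$, such that
$$s_{k+1}=|\sigma\mu^{M_k}|\,\psi^{j_k}(s_k)\qquad\text{for all }k\geq1.$$

Suppose first that $\log|\kappa|/\log|\mu|$ is irrational. Then for every $k$,
the numbers $|\kappa^j\mu^M|$ with $j,M\geq k$ are dense in $(0,\infty)$. For
fixed $s<r_*$, the ratio $\psi^j(s)/|\kappa|^j$ is eventually constant. So we
may choose the words one at a time, keeping every $s_k$ in a fixed open
subinterval of $(\rho,r_*)\setminus\Sigma^*$.

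Otherwise, the words $X_k$ are defined. For each large $N$, the ratio
$\psi^N(s)/s$ increases from $|\kappa|^N<1/|\nu|$ to $1$ on $[\rho,r_*]$. So
there is some $t_N\in(\rho,r_*)$ with $\psi^N(t_N)=t_N/|\nu|$. At $t_N$, the
function $\psi^N$ is given by a monomial of degree at least two with
coefficient in $|\CK^\times|$; hence $t_N\in|\CK^\times|$. The numbers
$t_N/|\nu|$ are distinct and lie in a compact subset of $(0,r_*)$. So one of
them lies outside $\Sigma^*$, and then so does $t_N$. Take $s_k=t_N$ and
$\word_k=C^NX_k$ for all $k$. The claim is proved.

By Lemma~\ref{lem:realize}, some $x$ follows $\word=\word_1\word_2\cdots$ at
some $\lambda\in\Lambda$. The disk $Y=\Dbar_{s_1}(x)$ then follows $\word$,
and its image at the start of $\word_k$ has radius $s_k$. No larger disk
follows $\word$. Indeed, for $t>1$, every profile satisfies
$\psi_g(ts)\geq t\psi_g(s)$, and $\psi(ts)\geq t^2\psi(s)$ when $s\geq\rho$. A
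disk of radius $ts_1$ would therefore have an image of radius at least
$t^{2^k}\rho$ after $\word_1\cdots\word_k$, which is impossible for large $k$.

By Lemma~\ref{lem:wander}.c, each of the infinitely many residue classes of
$Y$ is a wandering disk. By \eqref{eq:exact} and the univalence of $T$ and
$R$, distinct residue classes have distinct images after every letter of
$\word$. By Lemma~\ref{lem:wander}.b, they lie in distinct grand orbits. This
proves part~a.

\subsection{Distinct boundary points}\label{sect:partb}
Assume now the hypotheses of part~b, so that \eqref{eq:res} holds. For large
$N$ we have $\tau\psi^{-N}(1)\leq\sqrt\tau\,r_*$, and hence
$\psi^N(\tau\psi^{-N}(1))\to0$. We may therefore fix $N$ so that $\Psi=\psi^N$
and $e=\Psi^{-1}(1)\geq r_*$ satisfy
\begin{equation}\label{eq:steep}
\Psi(\tau e)\leq\tau e/|\nu|.
\end{equation}
Define $e_1=\Psi^{-1}(e/|\mu|^m)$ and $e_2=\Psi^{-1}(e/|\nu|)$. Then
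$$\tau e\leq e_2\leq e_1<e<1.$$

At $\lambda=0$, choose a disk $E_H$ mapped onto $B$ by $C^N$, and let $H$ be
the restriction of $C^N$ to it. Choose a disk $E_G\subseteq E_H$ mapped onto
$E_H$ by $R^m\circ H$, and let $G$ be the restriction of $H\circ R^m\circ H$ to
it. These disks have radii $e$ and $e_1$, respectively. Shrink $\Lambda$ so
that the same mapping properties hold for all $\lambda$, and so that $H$ and
$G$ are returns. By Lemma~\ref{lem:add}.a, this requires no change in $\tau$.

By Lemma~\ref{lem:realize}, some $x_1$ follows $GX_1GX_2GX_3\cdots$ at some
parameter $\lambda$, which we now fix. In particular, $x_1$ follows
$$\word=(HR^mHX_1)(HR^mHX_2)(HR^mHX_3)\cdots.$$
Call the $k$th group of letters the $k$th \emph{period}. Write
$$y_k=R^m(H(x_k)),\qquad z_k=H(y_k),\qquad x_{k+1}=X_k(z_k).$$
All the $x_k$ lie in $E_G$, so $|x_k-x_1|\leq e_1$. The motion of nearby
points relative to this orbit is described by the maps
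$$\alpha_k=\mu_\lambda^m\,\Delta_{x_k}H,\qquad
\beta_k=\Delta_{y_k}H,\qquad \gamma_k=\Delta_{z_k}X_k.$$
The map $\beta_k$ sends $\Dbar_{e_2}(0)$ onto $\Dbar_{e/|\nu|}(0)$. By
\eqref{eq:res} and \eqref{eq:X}, the map $\gamma_k$ sends the latter disk onto
$\Dbar_e(0)$, with $\gamma_k(u)\approx\nu u$. Define
$$A_k=\gamma_k\circ\beta_k\circ\alpha_k\qquad\text{on}\qquad
\mathcal U_k=\{u\in\Dbar_e(0):|\alpha_k(u)|\leq e_2\}.$$
If $u\in\mathcal U_k$, then $x_k+u$ follows the $k$th period and arrives at
$x_{k+1}+A_k(u)$.

Although the periods grow longer and longer, the maps $A_k$ are all nearly
equal.

\begin{lemma}\label{lem:shadow}
Let $u\in\mathcal U_1$, and let $|u'-u|\leq\tau e$. Then for every $k\geq1$,
we have $u'\in\mathcal U_k$ and $|A_k(u')-A_1(u)|\leq\tau e$.
\end{lemma}

{\bf Proof.}
We apply \eqref{eq:add} and \eqref{eq:steep} twice. At the first letter $H$,
the base points are within $e_1$ of each other, so
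$$|\alpha_k(u')-\alpha_1(u)|\leq
|\mu|^m\max\{\Psi(\tau e),\tau\Psi(e_1)\}=\tau e.$$
As $\tau e\leq e_2$, this shows that $u'\in\mathcal U_k$. At the second letter
$H$, the displacement $\alpha_1(u)$ has absolute value at most $e_2$, so
$$|\beta_k(\alpha_k(u'))-\beta_1(\alpha_1(u))|\leq
\max\{\Psi(\tau e),\tau\Psi(e_2)\}=\tau e/|\nu|.$$
Finally, on $\Dbar_{e/|\nu|}(0)$, both $\gamma_k$ and $\gamma_1$ differ from
multiplication by $\nu$ by at most $\tau e$.
\qed

\medskip
Next we find a horseshoe for $A_1$. Let $b=C^{N-1}(x_1)$. Since $C$ has degree
at least two and no critical point, there is a point $b'\neq b$ in $E_C$ with
$C(b')=C(b)$. Necessarily $|b'-b|\geq\rho$. As $C^{N-1}(E_H)=E_C$, there is
some $u_*\in\Dbar_e(0)$ with $C^{N-1}(x_1+u_*)=b'$. Then $\alpha_1(u_*)=0$, and
$$\Psi(|u_*|)\geq\psi(\rho)=|\kappa|\rho>e/|\mu|^m=\Psi(e_1).$$
Thus $|u_*|>e_1$. Let $U_0$ and $U_1$ be the closed disks of radius
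$\Psi^{-1}(e_2/|\mu|^m)\leq e_1$ about $0$ and $u_*$. They are disjoint subsets
of $\mathcal U_1$, and $A_1$ maps each of them onto $\Dbar_e(0)$.

For each $n\geq1$, pull $\Dbar_e(0)$ back once through $U_1$ and then $n$ times
through $U_0$. This gives a strictly smaller disk which $A_1^{n+1}$ maps onto
$\Dbar_e(0)$. It contains a fixed point $u_n$ of $A_1^{n+1}$, whose orbit
visits $U_0$ and $U_1$ according to the periodic sequence
\begin{equation}\label{eq:code}
\underbrace{0,\dots,0}_{n},1,\underbrace{0,\dots,0}_{n},1,\dots
\end{equation}
By Lemma~\ref{lem:shadow} and induction, the disk $\Dbar_{\tau e}(x_1+u_n)$
follows $\word$. At the start of the $k$th period, its image lies within
$\tau e$ of $x_k+A_1^{k-1}(u_n)$.

Let $Y_n$ be the largest disk about $x_1+u_n$ following $\word$, and let
$\xi_n$ be its boundary point. By Lemma~\ref{lem:wander}.c, $\xi_n$ bounds a
wandering disk. Any disk following $HR^mH$ has radius at most $e_1$. So at the
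start of the $k$th period, the image of $Y_n$ lies in $\Dbar_{e_1}(x_k)$ or in
$\Dbar_{e_1}(x_k+u_*)$, according as the $k$th term of \eqref{eq:code} is $0$
or $1$. These two disks are disjoint.

If $n\neq n'$, the corresponding sequences \eqref{eq:code} differ in
infinitely many places. Hence $f_\lambda^t(\xi_n)\neq f_\lambda^t(\xi_{n'})$
for every $t$. By Lemma~\ref{lem:wander}.b, the points $\xi_n$ lie in distinct
grand orbits. The Theorem is proved.
\qed

\subsection{The corollaries}\label{sect:cors}\

{\bf Proof of Corollary~\ref{cor:phi}.}
Let $|a_0|>1$. If $\gamma^{p-1}=1/a_0$, then
$$\gamma^{-1}\phi_{a_0}(\gamma z)=z^p+(a_0^{-1}-1)\gamma z^{p+1}$$
reduces to $z^p$, so $\phi_{a_0}$ has an inseparable fixed point. The fixed
point $1$ of $\phi_a$ has multiplier $p+1-a$. It is therefore repelling, and
the family is non-isotrivial on every disk about $a_0$. In characteristic $p$,
the only critical points are the fixed points $0$ and $\infty$. In
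characteristic zero we use Lemma~\ref{lem:bez}. So the Theorem applies.

For a polynomial, the boundary point of a wandering disk corresponds to a
maximal closed disk in the filled Julia set, compatibly with iteration. Thus
part~b gives the result for $\Cp$. If $\charact\CK=p$, apply part~b over the
completed algebraic closure of $\mathbb{F}_p((1/a_0))$ inside $\CK$. Extending
scalars changes neither the centers nor the radii of images of disks, so the
conclusion persists over $\CK$.
\qed

\medskip
{\bf Proof of Corollary~\ref{cor:degp}.}
Let $\omega$ be a primitive $p$th root of unity. For $b\neq\omega$ close to
$\omega$, put $t=b^p-1$ and $\gamma=1+t(1-b^{-1})$, and let
$$f(z)=\frac{z^p-b^p}{\gamma z^p-b^p}
=1+\frac{(1-\gamma)z^p}{\gamma z^p-b^p}.$$
Then $f$ has degree $p$, and $0\mapsto1\mapsto b\mapsto0$. Substituting
$z^p=1+tu$ turns $f$ into $(u-1)/(\gamma u-b^{-1})$. As $b\to\omega$, this
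tends to a M\"obius map which is finite at $u=0$ and $u=1$. So there is a
constant $c>0$ such that, for $b$ close to $\omega$, the map $f$ is univalent
on the closed disks of radius $c|t|$ about $1$, $\omega$, and $b$, with $|f'|$
comparable to $1/|t|$ there.

The disk about $\omega$ is mapped onto a disk about $b$ whose radius is
bounded below. It therefore contains a repelling fixed point. Moreover,
$f^3(z)=\beta z^p(1+o(1))$ in the range $|z|^p=o(|t|)$, where $|\beta|$ is
comparable to $|t|\cdot|t|^{-2}=1/|t|$. The disk $|z|\leq|\beta|^{-1/(p-1)}$
lies in this range. So $f^3$ fixes it with reduction $z^p$, and $f$ has an
inseparable periodic point. By Lemma~\ref{lem:bez}, the Theorem applies to a
small polydisk about $f$ in the space of all rational functions of degree $p$.
\qed

\end{document}
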